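\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}\ }

\title{Rigorous WKB for Linear Recurrence Relations\\ with Arbitrary Characteristic Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider recurrences $\sum_{j=0}^l a_j(k\e,\e)y_{k+j}=0$, where $k\e$ lies in a compact interval, $a_0a_l$ stays away from zero, and the $a_j$ are of class $C^r$, $0<r\le\infty$. Nothing else is assumed about the characteristic roots. We show that the interval splits into $O(\e^{-l/(l+r)})$ pieces, and into $\e^{-o(1)}$ pieces if $r=\infty$, each carrying a well-conditioned fundamental set of solutions $\exp(\e^{-1}F_m(k\e))$ with slowly varying $F_m$. This form is exact if $r=\infty$, and holds up to a small relative error otherwise. On each piece every formal solution, of whatever shape, is asymptotic to a true one. Both counts are optimal. For smooth coefficients and simple roots, a bounded number of pieces suffices exactly when the ordering hypothesis of Costin and Costin holds.
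\end{abstract}

\noindent{\small\textbf{AMS subject classifications:} 39A06, 41A60, 34E20}

\section{Introduction}

This paper concerns the solutions, for small $\e>0$, of
\begin{equation}\label{rec}
\sum_{j=0}^l a_j(k\e,\e)\,y_{k+j}=0,\qquad k\e\in I,
\end{equation}
where $I$ is a compact interval and the order $l\ge2$ is fixed. We make two assumptions. The complex-valued functions $a_j(\cdot,\e)$ are bounded in $C^r(I)$, uniformly in $\e$, for some $0<r\le\infty$; for noninteger $r$ this is the H\"older class. Also, $|a_0|,|a_l|\ge c>0$. We normalize $a_l=1$ and write $P(x,\lambda)=\sum_j a_j(x,\e)\lambda^j$.

The basic rigorous result on \eqref{rec} is due to O.~Costin and R.~Costin \cite[Proposition 2.1]{CC}. It applies to smooth coefficients with asymptotic series in $\e$, under two hypotheses on the roots $\lambda_m(x)$ of $P$ at $\e=0$:
\begin{itemize}
\item[(S)] the roots are simple at every point of $I$;
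\item[(O)] $I$ is a finite union of closed intervals, on each of which the roots can be labelled so that $|\lambda_1|\ge\dots\ge|\lambda_l|$ throughout.
\end{itemize}
On each of these intervals there is then a fundamental set of solutions $\exp(\e^{-1}F_m(k\e,\e))$ with smooth $F_m$, so that the formal WKB series are asymptotic to true solutions. The same paper treats a generic crossing of two roots, and schemes converging to a differential equation. Garoufalidis and Geronimo \cite{GG} gave another proof under (S) and (O). For second order equations, including simple turning points, see \cite{DM,G,FK}.

We remove both (S) and (O), and we allow finite smoothness. Any number of roots may coalesce, to any order and on any closed set. The partition of $I$ must then depend on $\e$, and we determine how many pieces it needs. Three examples, discussed heuristically for now, indicate the answer. Below, $E$ is the shift $y_k\mapsto y_{k+1}$.

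\textbf{a.} The Bessel recurrence $y_{k+1}+y_{k-1}=2(1+k\e)y_k$ has roots close to $1\pm\sqrt{2x}$ near $x=0$. For $|x|\ge\e^{2/3}$ the phases vary on the scale $|x|$. For $|x|\le\e^{2/3}$ the solutions resembling $\mathrm{Ai}\pm i\,\mathrm{Bi}$ have no zeros, and so they too are exponentials. Thus the exponential form survives if each phase is measured on the scale of its own piece.

\textbf{b.} Let the roots be $1$ and $-e^{\phi'(x)}$, with $\phi$ real. Relative to the first formal solution, the second has size $e^{\phi/\e}$. An error committed at a minimum of $\phi$ is amplified in both directions, so each deep minimum forces a cut. A smooth $\phi$ can have infinitely many minima, but only $\e^{-o(1)}$ of them are deeper than $\e$.

\textbf{c.} In $(E-1)^ly_k=q(k\e)y_k$, a function $q\in C^r$ can oscillate by $h^r$ over a length $h$. This moves the roots by $h^{r/l}$ during $h/\e$ steps, which matters once $h\ge\e^{l/(l+r)}$. One therefore expects $\e^{-l/(l+r)}$ pieces.

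\medskip
For differential equations, Lafitte, Williams and Zumbrun \cite{LWZ} showed that one crossing as in b.\ can prevent exact diagonalization in the $C^\infty$ class. Slowly varying phase functions for differential equations are studied in \cite{HBR,AB}. For $l=2$, the balance in c.\ is the one behind the Gevrey index $1+r/2$ of \cite{CJS}. Our proofs borrow several known devices: centering, rescaling and splitting from turning point theory \cite{IS,W}; Levinson's choice of the limits of summation \cite{BL}; modified equations from numerical analysis \cite{HLW}; piecewise Taylor approximation as in \cite{Y}; and the Bautin ideal as in \cite{FY}.

\section{Main results}

A \emph{segment} is an interval $J=[k_-\e,k_+\e]\subset I$ with integers $k_-<k_+$. It has $n=k_+-k_-$ \emph{steps}. By a partition of $I$ into segments we mean a partition of the largest segment, in which neighbors share an end point. For a sequence $y$ we put $Y_k=(y_k,\dots,y_{k+l-1})^T$, and similarly for other letters; $\|\cdot\|$ is the maximum norm. A solution on $J$ satisfies \eqref{rec} for $k_-\le k<k_+$. Equivalently $Y_{k+1}=A(k\e)Y_k$, where $A$ is the companion matrix. A quantity is $\e^{-o(1)}$ if it is at most $C_\eta\e^{-\eta}$ for every $\eta>0$.

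Let $0\le\theta\le\frac12$. We call $J$ a \emph{WKB segment of accuracy $\theta$}, with constants $C,C_0,C_1,\dots$, if there are functions $F_1,\dots,F_l\in C^\infty(J)$ and solutions
\[
y^{(m)}_k=\exp\big(\e^{-1}F_m(k\e)\big)(1+\theta_{m,k}),\qquad |\theta_{m,k}|\le\theta\quad(k\e\in J),
\]
such that, throughout $J$,
\begin{enumerate}
\item[(i)] $|F_m^{(s+1)}|\le C_s|J|^{-s}$ for all $s\ge0$;
\item[(ii)] the coefficients of $P(x,\lambda)-\prod_m(\lambda-e^{F_m'(x)})$ have modulus at most $C/n$;
\item[(iii)] the matrix $V_k$ with columns $e^{-F_m(k\e)/\e}\,Y^{(m)}_k$ satisfies $\|V_k\|\le C$ and $\|V_k^{-1}\|\le Cn^{l-1}$;
\item[(iv)] $\re F_j'\le\re F_m'+C/n$ for $j\ge m$.
\end{enumerate}
Here (ii) is the eikonal equation, and (iii) says quantitatively that the $y^{(m)}$ form a fundamental set.

\begin{proposition}\label{P1}
For all small $\e$ the following hold, with constants independent of $\e$, $\theta$ and the segment.

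{\rm(a)} If $r=\infty$, then $I$ has a partition into $\e^{-o(1)}$ WKB segments of accuracy $0$.

{\rm(b)} If $r<\infty$ and $0<\theta\le\frac12$, then $I$ has a partition into at most $C(\theta\e^l)^{-1/(l+r)}$ WKB segments of accuracy $\theta$.
\end{proposition}

Near multiple roots there is no single form for formal solutions, so we prescribe none. A sequence $z$ is a \emph{$\delta$-approximate solution} on $J$ if
\[
\Big|\sum_j a_j(k\e,\e)z_{k+j}\Big|\le\delta\|Z_k\|\qquad(k_-\le k<k_+).
\]

\begin{proposition}\label{P2}
Let $z$ be a $\delta$-approximate solution on a WKB segment $J$ with $n$ steps, and let $n^l\delta$ be smaller than a suitable constant. Then there is a solution $y=\sum_mc_my^{(m)}$ such that
\[
\|Z_k-Y_k\|\le Cn^l\delta\sum_m|c_my^{(m)}_k|\le C'n^{2l-1}\delta\,\|Z_k\|\qquad(k\e\in J).
\]
\end{proposition}

\begin{remark}
In particular, any expression which satisfies \eqref{rec} to all orders in this relative sense is, on each segment of Proposition \ref{P1}, asymptotic to all orders to a true solution. The partition does not depend on the expression. Under (S) alone, this applies to the formal WKB series.
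\end{remark}

\begin{remark}
Part (a) covers the coefficients of \cite{CC}, whose series in $\e$ are only assumed to be uniformly asymptotic. Replace $a_j$ by a Borel sum of its series, and restore the values at the points $k\e$ with bumps of width $\e$ and height $O(\e^\infty)$. All derivatives are then bounded.
\end{remark}

We turn to optimality. Call a segment \emph{$\kappa$-stable} if, for each $\delta$-approximate solution $z$ on it with $\delta\le\e^\kappa$, there is a solution with $\|Z_k-Y_k\|\le\e^{-\kappa}\delta\|Z_k\|$ throughout. For small $\e$, WKB segments are $\kappa$-stable for every $\kappa\ge2l$. Stability passes to subsegments, since $z$ can be continued in both directions by \eqref{rec}.

\begin{proposition}\label{P3}
In the following statements $\kappa$ and the constants in {\rm(i)--(iv)} are arbitrary, and $\e$ is small depending on them.

{\rm(a)} For every $l\ge2$ and $0<r<\infty$ there is a recurrence with $C^r$ coefficients for which every partition into WKB segments has at least $c\,\e^{-l/(l+r)}$ members, with $c>0$ independent of $\e$. Every partition into $\kappa$-stable segments has at least $\e^{-l/(l+r)+o(1)}$ members.

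{\rm(b)} For every function $N_*(\e)=\e^{-o(1)}$ there is a second order recurrence satisfying {\rm(S)}, with $a_j\in C^\infty(I\times[0,\e_0])$, for which every partition into WKB segments of accuracy $0$, or into $\kappa$-stable segments, has more than $N_*(\e)$ members.
\end{proposition}

The proof of (b) also shows that the theorem of \cite{CC} becomes false if (O) is simply omitted. The last result identifies the role of (O) for each individual recurrence.

\begin{proposition}\label{P4}
Let $a_j\in C^\infty(I\times[0,\e_0])$ and assume {\rm(S)}. Let $N_0$ be the least number of intervals in {\rm(O)}, with $N_0=\infty$ if {\rm(O)} fails. For every $\kappa\ge2l$, the least number of members of a partition of $I$ into $\kappa$-stable segments tends to $N_0$ as $\e\to0$.
\end{proposition}

Section 3 contains the proof of Proposition \ref{P1}(a). Section 4 deals with perturbations and finite smoothness, and Section 5 with the lower bounds.

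\section{Proof of Proposition \ref{P1}(a)}

We first cut an interval into pieces on which a given function has constant order of magnitude (Lemma \ref{cut}). We then prove the analogue of the proposition for differential equations, by induction on the order (Lemma \ref{ode}). Finally, we show that the recurrence is locally the exact restriction of a differential equation to the lattice (Lemma \ref{emb}).

Put $U=[0,1]$. All objects below run over families, and constants are uniform over the family and independent of the parameter $K\ge1$. We write
\[
f=O_J(w)\quad\text{if}\quad |f^{(s)}|\le C_s\,w\,|J|^{-s}\ \text{ on $J$, for all }s\ge0.
\]
This property passes to subintervals. $O_J(K^{-\infty})$ means $O_J(K^{-N})$ for every $N$.

We use Borel sums in the following form. Let $f_s=O_U(1)$ for each $s$, and let $M_s\ge1$ bound the $C^s$ norm of $f_s$. Add to $f_0$ those terms $K^{-s}f_s$, $s\ge1$, for which $K\ge2^sM_s$. The result differs from $\sum_{s<N}K^{-s}f_s$ by $O_U(K^{-N})$, for every $N$.

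\begin{lemma}\label{cut}
Let $f=O_U(1)$ and $0<\gamma\le1$. There is a partition of $U$ into at most $C_\eta\gamma^{-\eta}$ intervals, for every $\eta>0$, such that $f=O_J(\gamma+|f(t_0)|)$ for each interval $J$ of the partition and each $t_0\in J$.
\end{lemma}

\begin{proof}
Let $|f^{(s)}|\le M_s$ with $M_s\ge1$, and fix an integer $N\ge1$. Divide $U$ into $\lceil(M_N/\gamma)^{1/N}\rceil$ equal intervals, of length $h$. On one of them, $H$, let $g$ be a Taylor polynomial of $f$ of order $N-1$. Since $M_Nh^N\le\gamma$, we have $|f-g|\le\gamma$ and $|(f-g)^{(s)}|\le M_s\gamma h^{-s}$ on $H$, for all $s$.

If $g\not\equiv0$, let $z_i$ be its complex zeros and $t_i$ the point of $H$ nearest to $z_i$. Cut $H$ at the points
\begin{equation}\label{cuts}
t_i\pm\gamma(1+1/N)^\nu,\qquad \nu=0,1,2,\dots
\end{equation}
We claim that on each resulting interval $J$,
\begin{equation}\label{pt}
|f^{(s)}(t)|\le(2M_s+e\,s!)\,|J|^{-s}\,(\gamma+|f(t)|).
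\end{equation}
This is clear if $|J|\le2\gamma$ or $g\equiv0$. Otherwise every $z_i$ is at distance at least $N|J|$ from $J$. Then $|g(z)|\le(1+1/N)^N|g(t)|$ for $t\in J$ and $|z-t|\le|J|$, and Cauchy's estimates give \eqref{pt}.

By \eqref{pt} with $s=1$, the values of $\gamma+|f|$ on $J$ are comparable. This proves the estimate, with constants that do not depend on $N$. The number of intervals is at most $C(N)\gamma^{-1/N}(1+|\log\gamma|)$. Choose $N$ so that this number is smallest.
\end{proof}

Let $\partial=K^{-1}d/dt$, and consider
\begin{equation}\label{L}
L=\partial^l+b_1\partial^{l-1}+\dots+b_l,\qquad b_j=O_U(1),
\end{equation}
with symbol $p(t,\xi)=\xi^l+b_1\xi^{l-1}+\dots+b_l$. Here $l=1$ is allowed. For an interval $J$ we write $n=K|J|$. The induction requires a statement about all subintervals of the pieces.

\begin{lemma}\label{ode}
There is a partition of $U$ into at most $C_\eta K^\eta$ intervals, and on each of them, $H$, there are functions $\mu_1,\dots,\mu_l=O_H(1)$, with the following property. On every interval $J\subset H$ with $n\ge1$, the equation $Ly=0$ has solutions $y_m=\exp(K\int\xi_m)$, $1\le m\le l$, such that
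\begin{enumerate}
\item[\rm(A)] $\xi_m=\mu_m+O_J(1/n)$;
\item[\rm(B)] $\prod_m(\xi-\xi_m)=p+O(1/n)$, coefficient by coefficient;
\item[\rm(C)] the matrix $V=(\partial^iy_m/y_m)_{0\le i<l,\,1\le m\le l}$ satisfies $\|V^{-1}\|\le Cn^{l-1}$;
\item[\rm(D)] $\re\xi_j\le\re\xi_m+C/n$ for $j\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that (A) implies $V=O_J(1)$. For $l=1$ take $\xi_1=\mu_1=-b_1$. Let $l\ge2$, and assume the lemma for smaller orders. We shall subdivide a bounded number of times, each time cutting each interval into at most $C_\eta K^\eta$ parts, so the bound on the number of intervals will hold.

\step1 \emph{Ordering.} Given functions $\mu_m=O_H(1)$, rescale $H$ to $U$ and apply Lemma \ref{cut} to each $\re(\mu_j-\mu_m)$, with $\gamma=1/K$. On an interval of the common refinement, each difference either has no zero or is $O(1/K)$. Label the $\mu_m$ by decreasing real part at one point. Then $\re\mu_j\le\re\mu_m+C/K$ for $j\ge m$ on the whole interval. Since $n\le K$, (A) now implies (D). So it suffices to obtain (A)--(C).

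\step2 \emph{Centering.} The substitution $y=\tilde y\exp(-K\int b_1/l)$ gives an operator of the form \eqref{L} whose coefficient of $\partial^{l-1}$ is zero and whose symbol is $p(t,\xi-b_1/l)+O(1/K)$. Returning to $y$ adds $-b_1/l$ to $\xi_m$ and $\mu_m$, and multiplies $V$ on the left by a bounded unipotent triangular matrix. We may therefore assume $b_1=0$.

Apply Lemma \ref{cut} to each $b_j$ with $\gamma=K^{-l}$. Cut each interval of the common refinement into $\nu$ equal parts, where $\nu$ is a large constant. Let $H$ be one of these parts, let $t_0\in H$, and put
\[
\rho=\max\{K^{-1},|b_2(t_0)|^{1/2},\dots,|b_l(t_0)|^{1/l}\},\qquad K_1=\rho K|H|.
\]
Then $\rho\le C$ and, with constants independent of $\nu$,
\begin{equation}\label{size}
b_j=O_H(\rho^j),\qquad |b_j(t)-b_j(t_0)|\le C\rho^j/\nu\quad(t\in H).
\end{equation}

Let $K_*\ge1$ be a large constant, to be fixed in Step 5. If $K_1\le K_*$, put $\mu_m=0$ on $H$. If $K_1>K_*$, Steps 4 and 5 will subdivide $H$, produce $\mu_m=O_{H'}(\rho)$ on each part $H'$, and treat the intervals $J$ with $\rho n\ge1$. In both cases the remaining $J$ satisfy $\rho n\le K_*$, and for them (A) reduces to $\xi_m=O_J(1/n)$.

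\step3 \emph{Intervals with $\rho n\le K_*$.} In the variable $\tau$ which maps $J$ affinely onto $U$, the equation reads $y^{(l)}+\sum_jn^jb_jy^{(l-j)}=0$. Its coefficients are $O_U(1)$, by \eqref{size}. Let $u(\tau)$ be the row of solutions whose Wronskian matrix is the identity at $\tau=0$. This matrix and its inverse are $O_U(1)$; in particular $\|u(\tau)\|\ge c$.

Let $v$ lie in the unit ball of $\C^l$. If $|u(\tau)v|\le\sigma$ for some $\tau$, then $|u(\tau_i)v|\le C\sigma$ at one of $O(1/\sigma)$ grid points $\tau_i$. Each such condition defines a set of volume $O(\sigma^2)$, so these $v$ fill a volume $O(\sigma)$. For a small fixed $\sigma$ we can thus choose $v_m$ within $1/(4l)$ of $e_m/2$, with $|uv_m|\ge\sigma$ on $U$. Here $e_m$ is the standard basis.

The solutions $y_m=uv_m$ have $\xi_m=O_J(1/n)$. Property (B) holds because $b_j=O(n^{-j})$. Property (C) holds because $V$ is the product of $\diag(n^{-i})$ and a matrix with bounded inverse.

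\step4 \emph{Splitting.} Let $K_1>K_*$. Then $\rho>1/K$, so $\max_j|b_j(t_0)|/\rho^j=1$. Rescale $H$ to $U$ and divide $L$ by $\rho^l$. The result has the form \eqref{L}, with $K_1$, $b_j/\rho^j$ and $\rho n$ in place of $K$, $b_j$ and $n$. On returning to the old variables, $\xi_m$ and $\mu_m$ are multiplied by $\rho$, and $V$ by $\diag(\rho^i)$. Since $\rho\le C$, this preserves (A)--(C). We therefore work with the rescaled operator, and use the letters $L,K,b_j,n$ for it.

The roots of $p(t_0,\cdot)$ now have sum zero, and one of them has modulus at least $1/l$. Hence they form two nonempty groups at distance at least $1/l^2$. By \eqref{size}, the groups stay uniformly apart on $U$ if $\nu$ is large. Thus $p=p_1p_2$, where $p_1,p_2$ are monic of positive degree, have coefficients $O_U(1)$, and have resultant bounded away from zero.

We factor $L=Q_1L_1$ formally, with symbols $p_2+\sum_{s\ge1}K^{-s}q_s$ and $p_1+\sum_{s\ge1}K^{-s}\ell_s$, where $\deg q_s<\deg p_2$ and $\deg\ell_s<\deg p_1$. At order $K^{-s}$, Leibniz' rule requires $p_2\ell_s+p_1q_s$ to equal a polynomial of degree less than $l$ formed from the earlier terms. By the bound on the resultant, there is a unique solution, with coefficients $O_U(1)$. Take Borel sums, and do the same with $p_1$ and $p_2$ exchanged. We obtain operators $L_1,L_2$ of the form \eqref{L}, with symbols $p_i+O_U(1/K)$, such that
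\begin{equation}\label{fac}
L=Q_iL_i+R_i\qquad(i=1,2),
\end{equation}
where $R_i$ has order less than $l$ and coefficients $O_U(K^{-\infty})$. None of these bounds depends on $K_*$.

Apply the induction hypothesis to $L_1$ and $L_2$, and superimpose the two partitions. This gives $l$ functions $\mu_m$ on each interval. Order them as in Step 1.

\step5 \emph{Exact solutions.} Let $J$ lie in one of the intervals just obtained, with $n\ge1$. Let $\tilde y_m=\exp(K\int\tilde\xi_m)$ be the $l$ solutions of $L_1y=0$ or $L_2y=0$ supplied on $J$, and let $V_1,V_2$ be their matrices. Up to the order of the columns,
\[
\tilde V:=(\partial^i\tilde y_m/\tilde y_m)=(T+O(1/K))\diag(V_1,V_2),
\]
where row $i$ of $T$ lists the coefficients of the remainders of $\xi^i$ modulo $p_1$ and $p_2$. By the Chinese remainder theorem and the bound on the resultant, $T^{-1}$ is bounded. So $\|\tilde V^{-1}\|\le Cn^{l-2}$ if $K_*$ is large, and each derivative of $\tilde V^{-1}$ is bounded by a power of $K$.

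By \eqref{fac}, $L\tilde y_m/\tilde y_m=O_J(K^{-\infty})$. Hence the substitution $(\partial^iy)_{i<l}=\tilde Vu$ turns $Ly=0$ into
\[
u'=\big(K\diag(\tilde\xi_j)+S\big)u,\qquad S=O_J(K^{-\infty}).
\]
We look for $u=\tilde y_m(e_m+w)$ with
\[
w_j(t)=\int_{t_j}^t\exp\Big(K\int_s^t(\tilde\xi_j-\tilde\xi_m)\Big)\,\big[S(e_m+w)\big]_j(s)\,ds,
\]
where $t_j$ is the left end of $J$ if $j\ge m$, and the right end otherwise. The $\tilde\xi_j$ satisfy (D), so the exponentials are bounded. For large $K_*$ this is a contraction, and $w=O(K^{-\infty})$. The differential equation for $w$ then gives $w=O_J(K^{-\infty})$.

The first row of $\tilde V$ consists of ones. We thus get exact solutions $y_m=\tilde y_m(1+O_J(K^{-\infty}))$, with $V=\tilde V(\Id+O(K^{-\infty}))$. For large $K_*$ they inherit (A)--(C) from the $\tilde y_m$.
\end{proof}

\begin{lemma}\label{emb}
Consider \eqref{rec} on $U$ with $\e=1/K$, where $K$ is a positive integer, $a_j=O_U(1)$, $a_l=1$ and $|a_0|\ge c$. There is a partition of $U$ into at most $C_\eta K^\eta$ intervals such that every segment contained in one of them is a WKB segment of accuracy $0$. So is every segment with one step.
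\end{lemma}

\begin{proof}
On a segment with one step, take $Y^{(m)}_{k_-}=(\omega^{mi})_{0\le i<l}$, where $\omega=e^{2\pi i/l}$, and take $F_m$ linear with $F_m'=2\pi im/l$. This uses only the boundedness of $A^{\pm1}$. It also proves the lemma for bounded $K$, so let $K$ be large.

After cutting $U$ into a bounded number of segments and rescaling, we may assume that the spectrum of $A(t)$ stays at distance at least $c$ from a fixed ray issuing from $0$. Then $B_0=\log A$ is $O_U(1)$. The differential $d\exp_{B_0}$ has the bounded inverse $d\log_A$.

Let $\Phi(t,s)$ be the propagator of $\partial Y=BY$, where $B\sim\sum_sK^{-s}B_s$. The matrix $\Phi(t+1/K,t)$ is the value at $\sigma=1$ of the solution of $dX/d\sigma=B(t+\sigma/K)X$, $X(0)=\Id$. It therefore has an expansion in powers of $1/K$, beginning with $A(t)$. The coefficient of $K^{-s}$ is $d\exp_{B_0}(B_s)$ plus an entire function of $B_0,\dots,B_{s-1}$ and finitely many of their derivatives. Choose the $B_s$ successively so that these coefficients vanish, and let $B$ be a Borel sum. With $t_k=k/K$,
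\[
A(t_k)=\Phi(t_{k+1},t_k)(\Id+R_k),\qquad R_k=O(K^{-\infty}).
\]
Let $\psi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $[t_k,t_{k+1}]$ replace $\Phi(t,t_k)$ by $\Phi(t,t_k)(\Id+\psi(Kt-k)R_k)$. This changes $B$ by a smooth term which is $O_U(K^{-\infty})$. After this change, the solutions of the recurrence are exactly the sequences $Y_k=Y(t_k)$ with $\partial Y=BY$.

Let $y$ be the first component of $Y$. Then $\partial^iy=g_iY$, with rows $g_i=e_1^TB_0^i+O_U(1/K)$. The rows $e_1^TA^i$, $i<l$, form the standard basis. By the Cayley--Hamilton theorem, each $A^i$ is a polynomial in $B_0$ of degree less than $l$, with bounded coefficients. Hence the matrix $G$ with rows $g_0,\dots,g_{l-1}$ has a bounded inverse. Expressing $g_l$ through these rows, we see that the system is equivalent to an equation $Ly=0$ of the form \eqref{L}, with $p=\det(\xi-B_0)+O(1/K)$.

Apply Lemma \ref{ode}, and put $F_m=\int\xi_m$. Then (i) and (iv) follow from (A) and (D), and (iii) from (C), since $V_k=(G^{-1}V)(t_k)$. The coefficients of $\prod(\lambda-e^{\xi_m})$ are entire functions of those of $\prod(\xi-\xi_m)$, so (ii) follows from (B).
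\end{proof}

The definition of a WKB segment is unchanged when $x$, $\e$ and $F_m$ are rescaled by the same factor. To prove Proposition \ref{P1}(a), map the largest segment onto $U$ and apply Lemma \ref{emb}. Replace each division point which is not on the lattice by the two adjacent lattice points. Each resulting segment has one step or lies in an interval of the lemma.\qed

\section{Proof of Propositions \ref{P2} and \ref{P1}(b)}

Both results rest on a perturbation lemma, in which no regularity is required of the perturbation. On a WKB segment put $d_m(k)=e^{F_m(k\e)/\e}$ and $D_k=\diag(d_m(k))$, so that $V_kD_k$ is a fundamental matrix.

\begin{lemma}\label{pert}
On a WKB segment, change each of the numbers $a_j(k\e,\e)$, $j<l$, by at most $\delta$. If $n^l\delta$ is smaller than a suitable constant, the new recurrence has a fundamental matrix $V_k(\Id+W_k)D_k$ with $\|W_k\|\le Cn^l\delta$.
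\end{lemma}

\begin{proof}
Let $A+A'_k$ be the new companion matrix. The substitution $Y_k=V_ku_k$ gives
\[
u_{k+1}=D_{k+1}D_k^{-1}(\Id+S_k)u_k,\qquad S_k=V_k^{-1}A(k\e)^{-1}A_k'V_k=O(n^{l-1}\delta).
\]
The sequence $u_k=d_m(k)(e_m+w_k)$ solves this equation if
\[
[w_k]_j=\sum_i{}'\ \frac{d_j(k)\,d_m(i)}{d_j(i)\,d_m(k)}\,\big[S_i(e_m+w_i)\big]_j ,
\]
where $\sum'$ means $\sum_{k_-\le i<k}$ for $j\ge m$, and $-\sum_{k\le i<k_+}$ for $j<m$. By (iv) the fractions are bounded. The system is thus a contraction, with $\|w_k\|\le Cn^l\delta$. The vectors $w_k$, for $m=1,\dots,l$, are the columns of $W_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For each $k$, change the coefficient of a largest entry of $Z_k$ by at most $\delta$, so that $z$ becomes an exact solution. By Lemma \ref{pert}, $Z_k=V_k(\Id+W_k)D_k\mathbf c$ for a constant vector $\mathbf c=(c_m)$. Put $Y_k=V_kD_k\mathbf c$. Then $\|Z_k-Y_k\|\le Cn^l\delta\|D_k\mathbf c\|$ and $\|D_k\mathbf c\|\le2\|V_k^{-1}\|\|Z_k\|$. Finally, $\|D_k\mathbf c\|\asymp\sum_m|c_my^{(m)}_k|$.
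\end{proof}

For finite $r$ we replace the coefficients by Taylor polynomials. Used as it stands, Lemma \ref{emb} would then lose a factor $\e^{-o(1)}$. To avoid this we show that, for polynomial coefficients, its division points are sparse uniformly in $K$.

Call a family of functions on $U$ \emph{analytic} if each sequence in it has a subsequence of the form $G(\zeta_i,\cdot)$, where $\zeta_i\to0$ in some $\C^d$ and $G$ is holomorphic near $\{0\}\times U\subset\C^{d+1}$. Bounded polynomials of bounded degree are an example. The property is preserved by differentiation and complex conjugation. It is preserved by restriction to subintervals, rescaled to $U$, since the end points can be added to the parameters. It is also preserved by substituting several families into a holomorphic function, provided the values stay in a compact subset of its domain; this function may be chosen after passing to a subsequence.

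Call a family of partitions of $U$ \emph{sparse} if $\sum_J|J|^\sigma\le C_\sigma$ for every $\sigma>0$. Sparseness is preserved when each interval is subdivided by a rescaled sparse partition. It is also preserved by superposition, because each new interval shares its left end with an old interval containing it.

\begin{lemma}\label{an}
Let $g$ run over an analytic family.

{\rm(a)} The functions $g/\max_U|g|$, $g\not\equiv0$, form an analytic family.

{\rm(b)} If $f=g+O_U(\gamma)$, the partition in Lemma \ref{cut} can be chosen sparse, uniformly in $\gamma$.
\end{lemma}

\begin{proof}
(a) Expand $G(\zeta,t)=\sum_sG_s(\zeta)T_s(2t-1)$ in Chebyshev polynomials. Near $\zeta=0$ we have $|G_s|\le CR^{-s}$ with $R>1$, and $|G_s(\zeta)|\le2\max_U|G(\zeta,\cdot)|$. The ideal generated by the germs $G_s$ at $0$ is generated by finitely many of them, $G_0,\dots,G_\nu$.

We use Cartan's division theorem with bounds \cite[\S6.3]{H}. It gives arbitrarily small neighborhoods $\Omega$ of $0$ such that every bounded holomorphic function $\varphi$ on $\Omega$ with germ in this ideal equals $\sum_{j\le\nu}h_jG_j$, where the $h_j$ are holomorphic and $\sup_\Omega|h_j|\le C\sup_\Omega|\varphi|$. Applying it to each $G_s$ and summing, we get $G=\sum_{j\le\nu}G_j(\zeta)H_j(\zeta,t)$, with $H_j$ holomorphic near $\{0\}\times U$. The numbers $G_j(\zeta_i)/\max_U|G(\zeta_i,\cdot)|$ are bounded. Along a subsequence they converge, and can be added to the parameters.

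(b) The case $g\equiv0$ is trivial. By (a) and the definition, the functions $g/\max_U|g|$ are holomorphic and uniformly bounded in a fixed neighborhood of $U$. Their maximum on $U$ is $1$, so they have a bounded number of zeros in a smaller neighborhood. Dividing these out and using Harnack's inequality, we get $g=\pi u$, where $\pi$ is a polynomial of degree less than a fixed $N$ and $u^{\pm1}=O_U(1)$.

Cut all of $U$ at the points \eqref{cuts} belonging to $\pi$. The proof of \eqref{pt} applies, with other uniform constants. An interval adjacent to the point $t_i\pm\gamma(1+1/N)^\nu$ has length at most $2\gamma(1+1/N)^\nu$, and only those $\nu$ with $\gamma(1+1/N)^\nu\le1$ occur. Summing geometric series gives sparseness.
\end{proof}

\begin{lemma}\label{sparse}
If the $a_j$ run over an analytic family, the partition in Lemma \ref{emb} can be chosen sparse, uniformly in $K$.
\end{lemma}

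\begin{proof}
Call a family \emph{nearly analytic} if, for each $N$, its members differ by $O_U(K^{-N})$ from members of an analytic family. This property is preserved by the operations listed above and by Borel sums. In the proof of Lemma \ref{emb}, the $B_s$ are holomorphic functions of $A$ and its derivatives, and the $b_j$ are rational functions of $1/K$, $B$ and its derivatives, with denominators bounded below. So the $b_j$ are nearly analytic.

We claim that for nearly analytic $b_j$, Lemma \ref{ode} holds with a sparse partition, and with the $\mu_m$, rescaled to $U$, in an analytic family. We go through its induction.

For $l=1$, and in the centering of Step 2, we add to $\mu_m$ an analytic approximation of $-b_1/l$ with error $O_U(1/K)$, in place of $-b_1/l$ itself. This does not affect (A). The centered coefficients are polynomials in $1/K$, the $b_j$ and their derivatives, so they are nearly analytic. Hence Lemma \ref{an}(b) can replace Lemma \ref{cut} in Steps 1 and 2.

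For the rescaling in Step 4, write $b_j=g+O_U(K^{-N-l})$ with $g$ in an analytic family. On $H$, rescaled to $U$, we have $b_j/\rho^j=g/\rho^j+O_U(K^{-N})$, since $\rho\ge1/K$. In particular $g/\rho^j$ is bounded there, and by Lemma \ref{an}(a) it runs over an analytic family. As $K_1\le CK$, the rescaled coefficients are nearly analytic with respect to $K_1$.

The coefficients of $p_1,p_2$ are holomorphic functions of those of $p$. The coefficients of the $\ell_s$ are rational in these and their derivatives, with powers of the resultant as denominators. So $L_1,L_2$ are nearly analytic, and the induction hypothesis applies to them. Steps 3 and 5 introduce no division points and no new $\mu_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}(b)]
We first note a consequence of sparseness. At most $C_\sigma\beta^{-\sigma}$ intervals of a sparse partition have length at least $\beta$, and the others have total length at most $C_\sigma\beta^{1-\sigma}$. Hence, in a grid of intervals of length $\beta$, only $O(\beta^{-\sigma})$ fail to lie in one interval of the partition.

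Replace $I$ by its largest segment, and let $c_0$ be a small constant. For $n=1,2,4,\dots$ let $h_n$ be the largest number of the form $2^i\e$, $i\in\mathbb Z$, with $h_n^r\le c_0\theta n^{-l}$. If $h_1<\e$, the partition into single steps already has the required size. Otherwise let $n_0$ be the largest $n$ with $n\e\le h_n$. Then
\[
n_0\e\asymp h_{n_0}\asymp(\theta\e^l)^{1/(l+r)},\qquad h_n\asymp h_{n_0}(n_0/n)^{l/r}.
\]

Let $2\le n\le n_0$. Cut $I$ into blocks at the multiples of $h_n$. On each block, replace the $a_j$ by Taylor polynomials of degree less than $r$, with error $O(h_n^r)$. Rescaled to $U$, these polynomials form an analytic family, so Lemma \ref{sparse} provides a sparse partition of the block.

Call a dyadic interval $[in\e,(i+1)n\e]$ overlapping $I$ \emph{good} if it lies in one interval of such a partition, and \emph{bad} otherwise. A good interval is a WKB segment of accuracy $0$ for the polynomial recurrence. Apply Lemma \ref{pert} with $\delta\le Cc_0\theta n^{-l}$. For small $c_0$ it shows that a good interval is a WKB segment of accuracy $\theta$ for \eqref{rec}, with the same $F_m$.

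With $\sigma=l/(2l+2r)$, the number of bad intervals with $n$ steps is at most
\[
Ch_n^{-1}\Big(\frac{h_n}{n\e}\Big)^\sigma\le Ch_{n_0}^{-1}\Big(\frac n{n_0}\Big)^{l/(2r)}.
\]
Start from the dyadic intervals with $n_0$ steps. Bisect the bad ones, discarding halves outside $I$, until only good intervals and single steps remain. Summing the last bound over $n$, we end with $O(1/h_{n_0})$ segments.
\end{proof}

\section{Proof of Propositions \ref{P3} and \ref{P4}}

We begin with simple roots. Assume (S) and $a_j\in C^\infty(I\times[0,\e_0])$. By \cite[Lemma 3.1]{CC} there are smooth functions $\Phi_{m,s}$, with $\exp\Phi_{m,0}'=\lambda_m$, such that $\exp(\e^{-1}\sum_s\e^s\Phi_{m,s}(k\e))$ satisfies \eqref{rec} to all orders. Extend the $\Phi_{m,s}$ slightly beyond $I$ and take Borel sums. This gives $O(\e^\infty)$-approximate solutions $f^{(m)}$ with $f^{(m)}_{k+1}/f^{(m)}_k=\lambda_m(k\e)+O(\e)$. The matrix
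\begin{equation}\label{vdm}
\big(f^{(m)}_{k+i}/f^{(m)}_k\big)_{0\le i<l,\,1\le m\le l}
\end{equation}
is close to a Vandermonde matrix, and has a bounded inverse.

\begin{lemma}\label{valley}
Let $\phi'=\log|\lambda_2/\lambda_1|$, where $\lambda_1,\lambda_2$ are any two of the roots. Let $x'<x_0<x''$ satisfy $\phi(x'),\phi(x'')\ge\phi(x_0)+\e^{1/3}$. If $\e$ is small, depending only on $\kappa$ and the recurrence, then no $\kappa$-stable segment contains $[x',x'']$.
\end{lemma}

\begin{proof}
Suppose that the smallest segment $J$ containing $[x',x'']$ is stable. Split $f^{(2)}$ into two halves, supported in $k\e<x_0$ and in $k\e\ge x_0$. Together with the $f^{(m)}$, $m\ne2$, this gives $l+1$ sequences $w^{(0)},\dots,w^{(l)}$. Scale each so that $\max_{k\e\in J}|w^{(i)}_k/f^{(1)}_k|=\e$.

The ratio $|f^{(2)}_k/f^{(1)}_k|$ is comparable to a constant multiple of $e^{\phi(k\e)/\e}$. So both halves are $O(\e^\infty)|f^{(1)}_k|$ within $l$ steps of $x_0$. Hence $f^{(1)}$ and all the $f^{(1)}+w^{(i)}$ are $O(\e^\infty)$-approximate solutions. Subtracting the true solutions that approximate them, we find $l+1$ solutions equal to $w^{(i)}_k+O(\e^\infty)|f^{(1)}_k|$. These are linearly dependent, so
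\[
\Big\|\sum_ic_iW^{(i)}_k\Big\|=O(\e^\infty)|f^{(1)}_k|\quad\text{on }J,\qquad\text{with }\max_i|c_i|=|c_{i_0}|=1.
\]

Take $k$ with $|w^{(i_0)}_k/f^{(1)}_k|=\e$. On the indices $k,\dots,k+l-1$, either one half vanishes or both are negligible; in the latter case $w^{(i_0)}$ is not a half. Since \eqref{vdm} has a bounded inverse, the left side is at least $c\e|f^{(1)}_k|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $N_0<\infty$, and move the end points of the intervals in (O) to the lattice. Since \eqref{vdm} has a bounded inverse, the $f^{(m)}$ solve exactly a recurrence whose coefficients differ from the $a_j$ by $O(\e^\infty)$. For that recurrence the $N_0$ segments are WKB segments. By Lemma \ref{pert} they are WKB segments for \eqref{rec} too, and so they are stable.

Conversely, suppose that $N$ stable segments suffice along a sequence $\e\to0$. We may assume that their end points converge. Suppose that, for some pair of roots, $|\lambda_2|-|\lambda_1|$ takes both signs on a limit interval. After exchanging the indices if necessary, there are interior points $x'<x''$ with $\phi'(x')<0<\phi'(x'')$. The minimum of $\phi$ on $[x',x'']$ is then smaller than both end values, contrary to Lemma \ref{valley}. So the moduli are ordered on each limit interval, and $N\ge N_0$.
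\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}(b)]
Put $d_i=\sup\{\e^{1/3}:0<\e\le\e_0,\ N_*(\e)\ge i\}$, with $\sup\emptyset=0$. Since $N_*=\e^{-o(1)}$, the $d_i$ decrease faster than any power of $i$. Let $\beta\in C_c^\infty(0,1)$ satisfy $0\le\beta\le1$, with $\beta=1$ exactly at $\frac12$. Then
\[
\phi(x)=-\sum_{i\ge1}d_i\,\beta\big(i(i+1)x-i\big)
\]
is smooth on $I=[0,2]$. Its $i$th term is supported in $H_i=[1/(i+1),1/i]$. With $\mu=e^{\phi'}$ and $\tau=e^{-1/\sqrt\e}$, consider
\begin{equation}\label{ex}
y_{k+2}+(\mu(k\e)-1)y_{k+1}-\big(\mu(k\e)+(-1)^k\tau\big)y_k=0 .
\end{equation}
The last coefficient is the restriction of $-\mu(x)-\tau\cos(\pi x/\e)$, which is smooth up to $\e=0$. The roots are $1$ and $-\mu$, so (S) holds.

Let $i\le N_*(\e)$. Then $d_i\ge\e^{1/3}$ and $|H_i|\ge\e^{o(1)}$. It suffices to show that no segment of either kind contains $H_i$. For stable segments this is Lemma \ref{valley}, and WKB segments are stable.

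We also check directly that a segment $J\supset H_i$ carries no solution with $y_{k+1}/y_k=1+O(1/n)$. Thus even the single exponential solution belonging to the root $1$ is missing. Normalize such a solution to be $1$ at a lattice point nearest to the midpoint of $H_i$. Then $|y_k|\le C$ on $J$, and $\re y_k\ge\frac12$ on a middle part of $H_i$ of fixed relative length. Put
\[
M_k=\prod_{0\le j<k}\mu(j\e)\asymp e^{\phi(k\e)/\e},\qquad g_k=(-1)^{k-1}(y_{k+1}-y_k)/M_k .
\]
Equation \eqref{ex} says that $g_{k+1}-g_k=\tau y_k/M_{k+1}$. Sum this across $H_i$. The left side is $O(1)$, since $\phi=0$ near the ends of $H_i$. On the right, the middle part contributes a real part of at least $c\tau e^{d_i/\e}$, and the rest is $O(\tau\e^{-1}e^{(1-c)d_i/\e})$. As $d_i/\e\ge\e^{-2/3}$, this is impossible for small $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}(a)]
Put $\rho=\e^{r/(l+r)}$, $\omega=e^{2\pi i/l}$ and $\lambda_j=1+\rho\omega^j$ for $0\le j<l$. These are the roots of $(\lambda-1)^l=\rho^l$, and $|\lambda_j|\le e^{-c\rho}\lambda_0$ for $j\ne0$. We construct a local perturbation which turns the dominant solution into a subdominant one, and then repeat it.

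\step1 Let $g$ be smooth, with $g=1$ for $t\le1$ and $g=\omega$ for $t\ge2$. Define $b_k$ by $b_0=1$ and $b_{k+1}=(1+\rho g(\rho k))b_k$. Then $(E-1)^jb_k=\rho^jG_j(\rho k)b_k$, where $G_0=1$ and
\[
G_{j+1}(t)=g(t)G_j(t+\rho)+\rho^{-1}\big(G_j(t+\rho)-G_j(t)\big).
\]
For small $\rho$, the function $v=G_l-1$ is supported in $[0,2]$, and each of its derivatives is bounded uniformly in $\rho$. The sequence $b$ solves
\begin{equation}\label{model}
(E-1)^ly_k=\rho^l\big(1+v(\rho k)\big)y_k .
\end{equation}
It equals $\lambda_0^k$ for $k\le l$, and $|b_k|\asymp|\lambda_1|^k$ for $k\ge0$.

In one step of \eqref{model}, the vector $(\rho^{-i}(E-1)^iy_k)_{i<l}$ is multiplied by $\Id+\rho\Pi+O(\rho|v(\rho k)|)$, where $\Pi$ is a cyclic permutation matrix. So in $s$ steps it grows at most by a factor $C\lambda_0^s$. Moreover, all entries of the stochastic matrix $\lambda_0^{-s}(\Id+\rho\Pi)^s$ are at least $c$ for $s=\lceil1/\rho\rceil$, by the binomial formula, and hence for all larger $s$. Apply this to the initial vector $Y=(0,\dots,0,1)^T$. It shows that, over $s\ge1/\rho$ steps on which $v=0$, the transfer matrix for $Y_k$ has norm at least
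\begin{equation}\label{low}
c\rho^{1-l}\lambda_0^s .
\end{equation}

\step2 Let $T\ge4/\rho$ be an integer, and let $y$ be a solution of \eqref{model} with $|y_k|\le M\lambda_0^k$ for $-T\le k\le-1/\rho$. We claim that
\begin{equation}\label{key}
y_k=c_0b_k+O(Me^{-c\rho T}\lambda_0^k)\quad(0\le k<T+l),\qquad |c_0|\le CM .
\end{equation}
Indeed, $y_k=\sum_jc_j\lambda_j^k$ for $k\le l$. Evaluate this at $k=-T+i\lfloor1/(l\rho)\rfloor$, $0\le i<l$. The nodes of the resulting Vandermonde system tend to the distinct numbers $e^{\omega^j/l}$. Hence $|c_j|\le CM|\lambda_j/\lambda_0|^T$. The growth bound of Step 1, applied to $y-c_0b$ from $k=0$, gives \eqref{key}.

Suppose that the indices $-T,\dots,T$, on which the recurrence is \eqref{model}, lie in a WKB segment with $n$ steps. By (iii) and (iv), the transfer matrix from $i$ to $k\ge i$ has norm at most $Cn^{l-1}|y_k/y_i|$, where $y=y^{(1)}/y^{(1)}_0$. Put $M=C(\rho n)^{l-1}$ and $k_1=\lceil2/\rho\rceil$. Comparison with \eqref{low} gives
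\[
|y_k|\le M\lambda_0^k\quad(-T\le k\le-1/\rho),\qquad |y_T|\ge M^{-1}\lambda_0^{T-k_1}|y_{k_1}| .
\]
If $Me^{-c\rho T}$ is small, then \eqref{key} gives $|c_0|\asymp1$, $|y_{k_1}|\asymp1$ and $|y_T|\le CMe^{-c\rho T}\lambda_0^T$. So in any case $e^{c\rho T}\le CM^2$, that is,
\begin{equation}\label{b1}
\rho T\le C\log(\rho n).
\end{equation}

Suppose instead that these indices lie in a $\kappa$-stable segment. Add $\e^{\kappa+1}\lambda_0^k$ to $b_k$ for $k\ge k_1+l$. The result $z$ is an $O(\e^{\kappa+1})$-approximate solution, so there is a solution with $\|Y_k-Z_k\|\le\frac12\|Z_k\|$. It satisfies \eqref{key} with $M=2$. At $k=T$ this gives $\e^{\kappa+1}\le Ce^{-c\rho T}$, that is,
\begin{equation}\label{b2}
\rho T\le C\log(1/\e).
\end{equation}

\step3 Let $2^{\nu_i}$ be the largest power of $2$ dividing $i$. Cover $I=[0,1]$ by consecutive cells, numbered $1,\dots,N$, the $i$th having $2T_i$ steps, where $T_i=(\nu_i+2)^2\lceil1/\rho\rceil$. On each cell use \eqref{model}, with $k=0$ moved to the center. The averages of $(\nu_i+2)^2$ are bounded, so $N\asymp\rho/\e=\e^{-l/(l+r)}$. The $s$th derivative in $x=k\e$ of the variable part of $a_0$ is $O(\rho^l(\rho/\e)^s)$. Since $\rho^{l+r}=\e^r$, the coefficients are bounded in $C^r$.

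Given a segment, let $\nu$ be the largest $\nu_i$ among the cells it contains ($\nu=0$ if there are none). Let $\nu'$ be the largest $\nu_i$ among the cells it overlaps. The segment overlaps at most $2^{\nu+1}+2$ cells. If it is stable, \eqref{b2} gives $\nu^2\le C\log(1/\e)$, so it overlaps only $\e^{-o(1)}$ cells. This proves the assertion on stable segments.

For a WKB segment, combine \eqref{b1} with $\rho n\le C2^\nu(\nu'+2)^2$. We get $\nu^2\le C(\nu+\log(\nu'+2))$, and hence $\nu\le C+\nu'/2$. So the cells it overlaps have indices within $C2^{\nu'/2}$ of a multiple of $2^{\nu'}$ in $[1,N]$. If $\nu_*$ is a large constant, the segments with $\nu'\ge\nu_*$ therefore overlap altogether at most $\sum_{\nu'\ge\nu_*}CN2^{-\nu'/2}\le N/2$ cells. Each of the other segments overlaps at most $C2^{\nu_*/2}$ cells. The partition thus has at least $cN$ members.
\end{proof}

\end{document}
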